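\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title[H\"older continuity of support measures]{A one-page proof of the H\"older continuity\\ of support measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hug and Schneider proved that the support measures of a convex body are locally $\frac12$-H\"older continuous, from the Hausdorff metric to the bounded Lipschitz metric. We give a one-page proof from the definition. Each support measure is written as a single integral over $\R^n$ whose integrand is a Lipschitz function of the nearest point. No separate estimate for the normal fields or for the volumes of parallel shells is then needed. We also give a short example showing that the exponent is optimal for every index.
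\end{abstract}

\maketitle

\section{Introduction}

A convex body is a nonempty compact convex set $K\subset\R^n$. For $x\in\R^n$, let $p_K(x)$ be the point of $K$ nearest to $x$, let $d_K(x)=|x-p_K(x)|$, and write
\[
x=p_K(x)+d_K(x)\,u_K(x),\qquad u_K(x)\in\Sn .
\]
This determines $u_K$ outside $K$; on $K$ we let $u_K$ be any fixed unit vector. We write $K_\rho=\{d_K\le\rho\}$ for the parallel body, $d_H$ for the Hausdorff distance, and $\kappa_k$ for the volume of the $k$-dimensional unit ball ($\kappa_0=1$).

The \emph{support measures} $\Lambda_0(K,\cdot),\dots,\Lambda_{n-1}(K,\cdot)$ are the finite Borel measures on $\Sigma=\R^n\times\Sn$ defined by the local Steiner formula \cite[Section~4.2]{Sch14}. With the notation $\Lambda_j(K,f)=\int_\Sigma f\,d\Lambda_j(K,\cdot)$, it reads
\begin{equation}\label{steiner}
\int_{\{0<d_K\le\rho\}} f(p_K,u_K)\,dx=\sum_{j=0}^{n-1}\rho^{n-j}\kappa_{n-j}\,\Lambda_j(K,f)
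\end{equation}
for all $\rho\ge0$ and all bounded Borel functions $f$ on $\Sigma$. The \emph{bounded Lipschitz distance} $d_{bL}(\mu,\nu)$ is the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over all $1$-Lipschitz functions $f\colon\Sigma\to[-1,1]$, where $\Sigma\subset\R^{2n}$ has the Euclidean metric.

\begin{theorem}[Hug and Schneider {\cite[Theorem 1.1]{HS15}}]\label{main}
Let $K,L\subset\R^n$ be convex bodies, and let $R$ be the radius of a ball containing $K_2$ and $L_2$. Then, for $i\in\{0,\dots,n-1\}$,
\[
d_{bL}\bigl(\Lambda_i(K,\cdot),\Lambda_i(L,\cdot)\bigr)\le C(R)\,d_H(K,L)^{1/2},
\]
where $C(R)$ depends only on $n$ and $R$.
\end{theorem}

\subsection*{Earlier proofs}
Chazal, Cohen-Steiner and M\'erigot \cite{CCM} proved estimates of this type for local parallel volumes of compact sets and for curvature measures of sets of positive reach. Hug and Schneider \cite{HS13,HS15} adapted their method to support measures. The proof in \cite{HS15}, the simplest we know, compares the left sides of \eqref{steiner} for $K$ and $L$ at a fixed $\rho$. With $K^\rho=K_\rho\setminus K$, the difference is at most
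\begin{equation}\label{old}
\int_{K^\rho\cap L^\rho}|p_K-p_L|\,dx+\int_{K^\rho\cap L^\rho}|u_K-u_L|\,dx+\vol(K^\rho\triangle L^\rho).
\end{equation}
The first term is bounded by quoting a stability estimate for nearest points. The second is the main difficulty, because $u_K-u_L$ need not be uniformly small. It is treated by splitting off a thin boundary layer, rewriting the remaining integral over the normal bundle, and solving an extremal problem for the angle between the two normals. (In \cite{HS13} it is treated with a theorem from \cite{CCM} on gradients of convex functions.) The third term is bounded by covering the symmetric difference with thin shells and estimating their volumes. Finally, $\Lambda_i$ is recovered from $n$ values of $\rho$ by inverting a Vandermonde matrix. Schneider's later proof for convex cones \cite{Sch19} uses the same kind of decomposition.

\subsection*{What is new}
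We extract the coefficient $\Lambda_i$ \emph{before} comparing the bodies, by integrating \eqref{steiner} in $\rho$ against a polynomial of \emph{mean zero}. This replaces the indicator of the shell by a Lipschitz weight that vanishes on both of its boundaries. Continuity of the weight removes the third term of \eqref{old}, and its vanishing on the body removes the second. The result is the one-term inequality
\begin{equation}\label{new}
d_{bL}\bigl(\Lambda_i(K,\cdot),\Lambda_i(L,\cdot)\bigr)\le c_n\int_{K_1\cup L_1}|p_K-p_L|\,dx ,
\end{equation}
with $c_n$ depending only on $n$. Besides the definition \eqref{steiner}, the whole proof of Theorem~\ref{main} uses just one fact about convex sets, the characterization of the nearest point:
\begin{equation}\label{obtuse}
\langle x-p_K(x),\,y-p_K(x)\rangle\le0\qquad(x\in\R^n,\ y\in K).
\end{equation}

Several ingredients have precedents. Steiner formulas with weights are standard \cite[Section~4.2]{Sch14}. Cohen-Steiner and Commaret \cite{CC} recover intrinsic volumes by $L^2$ projection onto polynomials in $\rho$. Hug, Kiderlen and Svane \cite{HKS} avoid the singularity of $u_K$ at $K$ by a sharp cutoff, restricting to $K_\rho\setminus K_{\rho/2}$. The estimate in Step~3 below is classical (compare \cite{Mor} and \cite[Lemma~1.8.11]{Sch14}), and we include its proof. Our contribution is the choice of weight in Step~1 and its use in Step~2.

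\section{Proof of Theorem \ref{main}}

Fix $i$ and a $1$-Lipschitz function $f\colon\Sigma\to[-1,1]$, and put $\delta=d_H(K,L)$.

\subsection*{Step 1: the support measure as one integral}
The polynomials of degree at most $n$ form a finite-dimensional subspace of $L^2[0,1]$, so every linear functional on them is the inner product with one of them. Hence there is a polynomial $\psi$, depending only on $n$ and $i$, such that
\[
\kappa_k\int_0^1\rho^k\psi(\rho)\,d\rho=
\begin{cases}1,&k=n-i,\\ 0,&k\in\{0,\dots,n\}\setminus\{n-i\}.\end{cases}
\]
Let $A=\max_{[0,1]}|\psi|$. Put $w(s)=\int_s^1\psi(\rho)\,d\rho$ for $0\le s\le1$, and $w(s)=0$ for $s\ge1$. The condition for $k=0$ says that $w(0)=0$. Thus, for all $s,t\ge0$,
\begin{equation}\label{w}
|w(s)-w(t)|\le A|s-t|,\qquad |w(s)|\le A\min\{s,1\}.
\end{equation}
Multiply \eqref{steiner} by $\psi(\rho)$ and integrate over $\rho\in[0,1]$. Fubini's theorem gives
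\begin{equation}\label{rep}
\Lambda_i(K,f)=\int_{\R^n}w(d_K)\,f(p_K,u_K)\,dx,
\end{equation}
where the integrand vanishes on $K$ and outside $K_1$. The same holds for $L$.

\subsection*{Step 2: comparing the integrands}
Fix $x\in\R^n$. Let $p,s,u$ be the values of $p_K,d_K,u_K$ at $x$, and let $q,t,v$ be those of $p_L,d_L,u_L$. Since $x=p+su=q+tv$,
\[
|p-q|^2=|su-tv|^2=(s-t)^2+st\,|u-v|^2 .
\]
By symmetry we may assume $s\le t$. Then both $|s-t|$ and $s|u-v|$ are at most $|p-q|$, so \eqref{w} gives
\begin{align*}
|w(s)f(p,u)-w(t)f(q,v)|
&\le |w(s)|\bigl(|p-q|+|u-v|\bigr)+|w(s)-w(t)|\\
&\le A\bigl(|p-q|+s|u-v|+|s-t|\bigr)\le 3A\,|p-q| .
\end{align*}
Integrate over $K_1\cup L_1$, use \eqref{rep}, and take the supremum over $f$. This proves \eqref{new}, with $c_n$ the largest of the values of $3A$ for $i=0,\dots,n-1$.

\subsection*{Step 3: comparing the nearest points}
Since $q$ is within distance $\delta$ of a point of $K$, \eqref{obtuse} gives $\langle x-p,q-p\rangle\le s\delta$. Likewise $\langle x-q,p-q\rangle\le t\delta$. Adding the two inequalities, we get
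\[
|p-q|^2\le(s+t)\,\delta .
\]
If $x\in K_1\cup L_1$, then $x,p,q$ lie in the given ball of radius $R$, so $s+t\le4R$. Hence \eqref{new} yields
\[
d_{bL}\bigl(\Lambda_i(K,\cdot),\Lambda_i(L,\cdot)\bigr)\le c_n\,\kappa_nR^n\sqrt{4R\delta}.
\]
This is Theorem~\ref{main}, with $C(R)=2c_n\kappa_nR^{n+1/2}$. \qed

\section{The exponent is optimal}

This section is not needed for Theorem~\ref{main}. Hug and Schneider \cite[Section~4]{HS15} showed that the exponent $1/2$ is optimal for $1\le i\le n-1$, by cutting many small caps from an $(i+1)$-dimensional ball and computing integrals against the area measures. The following variant of their idea avoids that computation, and it also covers $i=0$.

We use one standard fact \cite[Section~4.2]{Sch14}. For a polytope $P$, the measure $\Lambda_i(P,\cdot)$ is concentrated on the pairs $(x,u)$ such that $x$ lies in an $i$-dimensional face $F$ of $P$ and $u$ is an outer normal of $P$ at every point of $F$.

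\begin{proposition}
Let $n\ge2$, and let $B$ be the unit ball of $\R^n$. There is a constant $b_n>0$ such that for every $\varepsilon\in(0,1)$ some polytope $P$ satisfies $d_H(P,B)\le\varepsilon^2/2$ and
\[
d_{bL}\bigl(\Lambda_i(P,\cdot),\Lambda_i(B,\cdot)\bigr)\ge b_n\varepsilon\qquad(i=0,\dots,n-1).
\]
\end{proposition}

\begin{proof}
Let $U\subset\Sn$ be a maximal set with pairwise Euclidean distances at least $\varepsilon$. Let $d_U$ be the distance to $U$, and let $P=\conv U\subset B$. By maximality, $d_U\le\varepsilon$ on $\Sn$. The support function of $P$ at $u\in\Sn$ is $\max_{z\in U}\langle u,z\rangle=1-d_U(u)^2/2$. Hence $d_H(P,B)\le\varepsilon^2/2$. Put
\[
g=\max\bigl\{0,\min\{d_U,\ \varepsilon/2-d_U\}\bigr\},\qquad
f(x,u)=\begin{cases}g(x),&i=0,\\ g(u),&i\ge1.\end{cases}
\]
Then $f$ is $1$-Lipschitz and $0\le f\le1$.

Let $(x,u)$ and $F$ be as in the fact above. If $i=0$, then $x\in U$, so $g(x)=0$. If $i\ge1$, then $F$ has two distinct vertices. Both maximize $\langle u,\cdot\rangle$ on $U$, so both are points of $U$ nearest to $u$. Thus $d_U(u)\ge\varepsilon/2$ and $g(u)=0$. In either case $\Lambda_i(P,f)=0$.

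Let $\sigma$ be the uniform probability measure on $\Sn$. For $K=B$, the left side of \eqref{steiner} equals $\kappa_n((1+\rho)^n-1)\int g\,d\sigma$, so
\[
\Lambda_i(B,f)=\binom ni\frac{\kappa_n}{\kappa_{n-i}}\int g\,d\sigma .
\]
The rings $\{u\in\Sn:\varepsilon/8\le|u-z|\le3\varepsilon/8\}$, $z\in U$, are disjoint, and $g\ge\varepsilon/8$ on them. Each ring, like the cap $\{u\in\Sn:|u-z|\le\varepsilon\}$, has measure comparable to $\varepsilon^{n-1}$, with constants depending only on $n$. Since the caps cover $\Sn$, the rings have total measure at least some $a_n>0$. Hence $\int g\,d\sigma\ge a_n\varepsilon/8$, which proves the proposition.
\end{proof}

For $i\ge1$ the test function depends only on $u$. So, as in \cite{HS15}, the exponent is already optimal for the area measures of orders $1,\dots,n-1$.

\end{document}
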